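\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{indentfirst}

\def\GL{\operatorname{GL}}
\def\Der{\operatorname{Der}}
\def\g{\mathfrak g}
\def\pg{\bar{\mathfrak g}}
\def\ep{\varepsilon}

\newcounter{thm}
\def\thm{\refstepcounter{thm}\noindent{\bf Theorem \arabic{thm}.} }
\newcounter{prop}
\def\prop{\refstepcounter{prop}\noindent{\bf Proposition \arabic{prop}.} }
\newcounter{lem}
\def\lem{\refstepcounter{lem}\noindent{\bf Lemma \arabic{lem}.} }

\begin{document}

\begin{center}
{\LARGE\bf Vector fields on $\mathfrak{gl}_{m|n}(\mathbb C)$-flag supermanifolds via highest vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short proof of Vishnyakova's theorem that, apart from certain flag types, the holomorphic vector fields on a flag supermanifold in $\mathbb C^{m|n}$ form the Lie superalgebra $\mathfrak{pgl}_{m|n}(\mathbb C)$. The proof uses one chart and the commutation relations of matrix units. It does not assume the result for super-Grassmannians, and it applies to a larger set of flag types.
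\end{abstract}

\bigskip

\section{Introduction}

A flag manifold of the group $\GL_n(\mathbb C)$ carries no holomorphic vector fields besides those that come from the group action, see \cite{A}. The same question can be asked for the flag supermanifolds of Yu.I.~Manin \cite{Man}. For super-Grassmannians it was answered by A.L.~Onishchik and A.A.~Serov \cite{OS}; the special cases, due to these authors and to V.A.~Bunegina, are collected in \cite[Section 3.1]{V}. For longer flags the answer was announced in \cite{V08} and proved in \cite{V} by E.G.~Vishnyakova. Our purpose is to give a simpler proof of the main theorem of \cite{V}.

Let $\mathcal M=\mathbf F^{m|n}_{k|l}$ be the supermanifold of flags of type $k|l$ in $\mathbb C^{m|n}$. Here $k=(k_1,\ldots,k_r)$ and $l=(l_1,\ldots,l_r)$ are non-increasing sequences of non-negative integers with $k_1\le m$, $l_1\le n$ and
$$
m+n>k_1+l_1>\ldots>k_r+l_r>0 .
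$$
We write $\mathfrak v(\mathcal M)$ for the Lie superalgebra of holomorphic vector fields on $\mathcal M$, and $\mathfrak{pgl}_{m|n}(\mathbb C)$ for the quotient of $\mathfrak{gl}_{m|n}(\mathbb C)$ by the scalar matrices. We also set $k_0=m$, $l_0=n$, $k_{r+1}=l_{r+1}=0$ and
$$
m_s=k_{s-1}-k_s,\qquad n_s=l_{s-1}-l_s,\qquad s=1,\ldots,r+1 .
$$

The proof in \cite{V} is an induction on $r$, based on the fibration of $\mathcal M$ over a super-Grassmannian. It relies on the results for super-Grassmannians, on a projectability theorem of Bashkin, on a computation of the holomorphic functions on the fiber, and on the Borel--Weil--Bott theorem. Exceptional bases and fibers need additional calculations.

None of this is used below. We regard $\mathfrak v(\mathcal M)$ only as a finite dimensional $\mathfrak{gl}_{m|n}(\mathbb C)$-module, and we take highest vectors with respect to a Borel subalgebra in which even and odd basis vectors are interlaced. A highest vector of $\mathfrak v(\mathcal M)$ is determined by its value at one point. A highest vector of $\mathfrak v(\mathcal M)/\mathfrak{pgl}_{m|n}(\mathbb C)$ therefore has a weight with at most four non-zero coordinates, and the commutation relations rule out every such weight. In this way we show (Theorem \ref{thm main case}) that $\mathfrak v(\mathcal M)\simeq\mathfrak{pgl}_{m|n}(\mathbb C)$ for any $r\ge1$, provided that $m+n\ge5$ and that the numbers
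\begin{equation}\label{eq nu}
\nu_+=\sum_{s\le t}m_sn_t,\qquad \nu_-=\sum_{s\ge t}m_sn_t
\end{equation}
are both at least $2$. The same argument covers ordinary flag manifolds. The only outside facts it needs are the representation theory of $\mathfrak{sl}_2(\mathbb C)$ and the finite dimensionality of the space of sections of a holomorphic vector bundle on a compact manifold.

Several ingredients have precedents. Lowering the order of vanishing of a vector field by commutators, as in Lemma \ref{lem geometry}, is the standard transitivity argument; in the odd directions it is used in \cite[Section 3.2]{V}. Lemma \ref{lem sl2}(b) is a special case of the restrictions that odd reflections impose on highest weights, see \cite{CW}. Proposition \ref{prop algebra} is in effect a computation with $1$-cocycles of a nilpotent subalgebra with adjoint coefficients. Such cocycles were studied by Kostant \cite{Ko}, and they govern the local symmetries of flag manifolds \cite{Ya} and of flag supervarieties \cite{KL}. The easy product case in Section \ref{sec product} is treated as in \cite{V}.

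The statement to be proved is the following.

\medskip

\noindent{\bf Theorem} \cite{V}. {\sl Let $r>1$. Suppose that
\begin{align}
&(k_i,l_i)\ne(k_{i-1},0),\ (0,l_{i-1}), && 2\le i\le r;\label{c1}\\
&(k_{i-1},k_i|l_{i-1},l_i)\ne(1,0|l_{i-1},l_{i-1}-1),\ (1,1|l_{i-1},1), && 1\le i\le r;\label{c2}\\
&(k_{i-1},k_i|l_{i-1},l_i)\ne(k_{i-1},k_{i-1}-1|1,0),\ (k_{i-1},1|1,1), && 1\le i\le r;\label{c3}\\
&k|l\ne(0,\ldots,0|n,l_2,\ldots,l_r),\ (m,k_2,\ldots,k_r|0,\ldots,0).\label{c4}
\end{align}
Then $\mathfrak v(\mathbf F^{m|n}_{k|l})\simeq\mathfrak{pgl}_{m|n}(\mathbb C)$. For the first of the two types excluded in {\rm(\ref{c4})},
$$
\mathfrak v(\mathbf F^{m|n}_{k|l})\simeq W_{mn}\ltimes\big(\Lambda\otimes\mathfrak{pgl}_n(\mathbb C)\big),
$$
where $\Lambda=\bigwedge(\xi_1,\ldots,\xi_{mn})$ and $W_{mn}=\Der\Lambda$. For the second type the same holds with $\mathfrak{pgl}_m(\mathbb C)$ in place of $\mathfrak{pgl}_n(\mathbb C)$.}

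\medskip

(The arXiv text of \cite{V} prints $\mathfrak{pgl}_n(\mathbb C)$ for both types. The second is to be read through the isomorphism $\mathbf F^{m|n}_{k|l}\simeq\mathbf F^{n|m}_{l|k}$.)

\section{Preliminaries}

Throughout, $N=m+n$, $\g=\mathfrak{gl}_{m|n}(\mathbb C)$ and $\pg=\mathfrak{pgl}_{m|n}(\mathbb C)$. We number the standard basis vectors of $\mathbb C^{m|n}$ by $1,\ldots,N$, and we do {\it not} require the even vectors to come first. An index has the parity of its basis vector, and $i\sim j$ means that $i$ and $j$ have the same parity. The matrix units are denoted by $E_{ij}$ and the space of diagonal matrices by $\mathfrak t$. The weight of $E_{ij}$ is $\ep_i-\ep_j$; for $i\ne j$ it is called a {\it root}.

\subsection{Flag supermanifolds}\label{sec flags}

We recall the description of $\mathcal M$ from \cite{Man,V}. The underlying manifold $\mathcal M_0$ is a product of two flag manifolds, so it is compact and connected. A chart consists of supermatrices $Z_1,\ldots,Z_r$, where $Z_s$ has size $(k_{s-1}|l_{s-1})\times(k_s|l_s)$. Certain prescribed rows of $Z_s$ form the identity matrix, and the other entries are the coordinates. An element $L$ of the supergroup $\GL_{m|n}(\mathbb C)$ acts by
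\begin{equation}\label{eq action}
Z_s\longmapsto C_{s-1}Z_sC_s^{-1},\qquad C_0=L,
\end{equation}
where $C_s$ consists of the rows of $C_{s-1}Z_s$ prescribed by the target chart. For $L$ equal to the identity these are the transition functions. The action gives a homomorphism $\mu:\g\to\mathfrak v(\mathcal M)$ that vanishes on scalar matrices. We make $\mathfrak v(\mathcal M)$ a $\g$-module by $Xv=[\mu(X),v]$.

Assign to each basis vector a {\it level} from $\{1,\ldots,r+1\}$, so that $m_s$ even vectors and $n_s$ odd vectors have level $s$. Every level is non-empty. A numbering of the basis is {\it admissible} if the level $h(i)$ of the $i$-th vector is a non-decreasing function of $i$.

Fix an admissible numbering and consider the following chart. The rows of $Z_s$ are labelled by the $i$ with $h(i)\ge s$, and its columns by the $j$ with $h(j)>s$. The rows with $h(i)>s$ form the identity matrix, and the rows with $h(i)=s$ have entries $z_{ij}$. Thus the coordinates, even and odd, are the $z_{ij}$ with $h(i)<h(j)$; note that $i<j$ for these pairs. Let $o$ be the origin of the chart and let $\partial_{ij}=\partial/\partial z_{ij}$. We need two consequences of (\ref{eq action}).

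First, let $h(i)<h(j)$ and $L=1+\tau E_{ij}$, where the parameter $\tau$ has the parity of $E_{ij}$. At the point $o$ we have $C_s=1+\tau E_{ij}$ for $s<h(i)$ and $C_s=1$ for $s\ge h(i)$. So $L$ moves $o$ to the point whose only non-zero coordinate is $z_{ij}=\tau$. Hence
\begin{equation}\label{eq transitive}
\mu(E_{ij})=\pm\partial_{ij}+(\text{a field whose coefficients vanish at }o).
\end{equation}
Second, the matrix $\operatorname{diag}(\tau_1,\ldots,\tau_N)$ multiplies $z_{ij}$ by $\tau_i\tau_j^{-1}$. Hence $\mathfrak t$ acts on the Taylor series of vector fields at $o$ term by term, and each monomial vector field is a weight vector. By (\ref{eq transitive}), the weight of $\partial_{ij}$ is $\ep_i-\ep_j$.

Finally, $\dim\mathfrak v(\mathcal M)<\infty$, as for every compact complex supermanifold \cite{BK}. Indeed, the powers of the ideal generated by odd functions give a finite filtration of the tangent sheaf, and its quotients are sheaves of sections of holomorphic vector bundles on $\mathcal M_0$.

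\subsection{Highest vectors}\label{sec highest}

By a {\it module} we mean a finite dimensional $\g$-module on which $\mathfrak t$ is diagonalizable. Weights are written as $\lambda=\sum\lambda_i\ep_i$. A {\it highest vector} is a non-zero weight vector annihilated by all $E_{ij}$ with $i<j$, or equivalently by all $E_{i,i+1}$. Each $E_{ij}$ with $i<j$ decreases the real part of $\sum i\lambda_i$, so every non-zero module has a highest vector.

\medskip

\lem\label{lem sl2} {\sl Let $w\ne0$ be a vector of weight $\lambda$ in a module, and let $i\sim j$, $i\ne j$.

{\rm(a)} If $E_{ij}w=0$, then $\lambda_i-\lambda_j$ is a non-negative integer. If moreover $\lambda_i=\lambda_j$, then $E_{ji}w=0$.

{\rm(b)} If $t\not\sim i$, $E_{it}w=E_{tj}w=0$ and $\lambda_i=\lambda_j$, then $\lambda_t=-\lambda_j$.}

\medskip

\noindent{\it Proof.} Part (a) holds because $E_{ij}$, $E_{ji}$ and $E_{ii}-E_{jj}$ span a copy of $\mathfrak{sl}_2(\mathbb C)$. In (b), the vector $w$ is annihilated by $[E_{it},E_{tj}]=E_{ij}$, hence by $E_{ji}$ according to (a). It is then annihilated by $[E_{ji},E_{it}]=E_{jt}$, and so by $[E_{tj},E_{jt}]=E_{tt}+E_{jj}$. $\Box$

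\medskip

In particular, the weight $\lambda$ of a highest vector has two properties.
\begin{itemize}
\item[(A)] If $i<j$ and $i\sim j$, then $\lambda_i\ge\lambda_j$.
\item[(B)] If $i<t<j$, $i\sim j\not\sim t$ and $\lambda_i=\lambda_j$, then $\lambda_t=-\lambda_j$.
\end{itemize}

Call a pair of indices $i<j$ {\it even-odd} if $i$ is even and $j$ is odd, and {\it odd-even} in the opposite case. We say that the numbering is {\it good} if one of the following holds:
\begin{itemize}
\item $mn=0$;
\item $N\ge5$, and there are at least two even-odd pairs and at least two odd-even pairs.
\end{itemize}

Two symmetries will shorten the proofs. We may exchange the words ``even'' and ``odd'' for indices, since the bracket in $\g$ depends only on the relation $\sim$. We may also {\it reverse} the numbering, twisting all modules at the same time by the automorphism $X\mapsto-X^{st}$, where $st$ is the supertransposition. This automorphism sends $E_{ij}$ to $\pm E_{ji}$. Thus reversal preserves highest vectors and replaces a weight $(\lambda_1,\ldots,\lambda_N)$ by $(-\lambda_N,\ldots,-\lambda_1)$. Both symmetries preserve good numberings and the isomorphism class of the module $\pg$.

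\medskip

\lem\label{lem root} {\sl Let the numbering be good. If a highest vector $w$ of some module has as its weight a root $\lambda=\ep_p-\ep_q$, then $p=1$ and $q=N$.}

\medskip

\noindent{\it Proof.} By reversal it suffices to show that $p=1$. Suppose that $p>1$. By (A), no index before $p$ has the parity of $p$. In particular $mn\ne0$, and we may assume that $1$ is odd and that $p$ is the first even index. Choose an even-odd pair $(t,j)\ne(p,q)$. Then $1<p\le t<j$. If $q=1$, then $\lambda_1<\lambda_j$, contrary to (A). So $\lambda_1=0$.

If $j\ne q$, then $\lambda_j=0$, and (B) for $1<p<j$ gives $\lambda_p=0$, which is false.

If $j=q$, then $p<t<q$. The vector $w'=E_{qt}w$ is non-zero, because $E_{tq}w'=(\lambda_t+\lambda_q)w=-w$. Its weight is $\lambda'=\ep_p-\ep_t$. It is annihilated by $E_{1p}$ and $E_{pq}$, since $[E_{1p},E_{qt}]=0$ and $[E_{pq},E_{qt}]=E_{pt}$. As $\lambda'_1=\lambda'_q=0$, Lemma \ref{lem sl2}(b) gives $\lambda'_p=0$, which is again false. $\Box$

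\section{Vector fields on flag supermanifolds}

\subsection{Highest vectors among vector fields}

The next lemma holds for every flag type and every admissible numbering.

\medskip

\lem\label{lem geometry} {\sl The space $W=\mathfrak v(\mathcal M)$ is a module in the sense of Section {\rm\ref{sec highest}}, and it has the following property:
\begin{itemize}
\item[$(*)$] the weight of every highest vector of $W$ is a root, and highest vectors of equal weight are proportional.
\end{itemize}}

\noindent{\it Proof.} Since $\mathcal M_0$ is connected, a holomorphic vector field is determined by its Taylor series at $o$. Since $\dim W<\infty$, it is determined by the terms up to some fixed degree. So $W$ embeds $\mathfrak t$-equivariantly into a space spanned by monomial vector fields, and $\mathfrak t$ is diagonalizable on $W$.

Let $v$ be a highest vector. Let $v_d$ be the lowest non-zero homogeneous part of its Taylor series, with coefficients of degree $d$ in all the coordinates. By (\ref{eq transitive}), the part of degree $d-1$ of $[\mu(E_{ij}),v]=0$ is $\pm[\partial_{ij},v_d]$. So all partial derivatives of the coefficients of $v_d$ vanish, and $d=0$. Thus a highest vector has a non-zero constant term. This term lies in the span of the $\partial_{ij}$, whose weights are pairwise distinct roots. Hence the weight of $v$ is a root. Two highest vectors of equal weight have a non-trivial linear combination without constant term, and that combination must be zero. $\Box$

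\subsection{The main case}

The following algebraic statement is the core of the proof.

\medskip

\prop\label{prop algebra} {\sl Let the numbering be good. If a module $W$ has property $(*)$ and contains $\pg$ as a submodule, then $W=\pg$.}

\medskip

\noindent{\it Proof.} Suppose that $W\ne\pg$. Take a highest vector of $W/\pg$, of weight $\lambda$, and lift it to a vector $v\in W$ of the same weight. Then $\lambda$ satisfies (A) and (B), and
$$
v\notin\pg,\qquad E_{ij}v\in\pg\quad\text{for all }i<j.
$$
Recall that the weights of $\pg$ are $0$ and the roots, and that each root space is spanned by a matrix unit.

\medskip

\noindent{\bf Case 1: $\lambda=0$.} Here $E_{i,i+1}v$ is a multiple of $E_{i,i+1}$ for each $i$. So there is a diagonal matrix $H$ with $[E_{i,i+1},H]=E_{i,i+1}v$ for all $i$. Then $v-H$ is a highest vector of $W$ of weight $0$, contrary to $(*)$.

\medskip

\noindent{\bf Case 2: $\lambda$ is a root.} Lemma \ref{lem root}, applied to $W/\pg$, gives $\lambda=\ep_1-\ep_N$. For $i<j$ the sum $\lambda+\ep_i-\ep_j$ is not a weight of $\pg$, so $E_{ij}v=0$. Thus $v$ and $E_{1N}$ are non-proportional highest vectors of equal weight, contrary to $(*)$.

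\medskip

\noindent{\bf Case 3: $\lambda$ is neither $0$ nor a root.} By $(*)$, the vector $v$ is not highest in $W$. So $E_{ab}v\ne0$ for some $a$ and $b=a+1$. The weight of $E_{ab}v$ is not $0$, since $\lambda$ is not a root. After rescaling $v$ we therefore have
$$
E_{ab}v=E_{cd},\qquad \lambda=\ep_b+\ep_c-\ep_a-\ep_d
$$
for some $c\ne d$. The assumption on $\lambda$ gives $c\ne a$ and $d\ne b$. Hence $\lambda$ is positive at $b$ and $c$, negative at $a$ and $d$, and zero elsewhere. By (A) we have $a\not\sim b$, so $mn\ne0$. Property (A) also shows that
\begin{equation}\label{eq only}
i<b,\ i\sim b\ \Longrightarrow\ i=c;\qquad\qquad j>a,\ j\sim a\ \Longrightarrow\ j=d.
\end{equation}

Since the numbering is good, there is a pair $i<j$ with $i\sim b$ and $j\sim a$. As $b=a+1$, either $i<a$ or $j>b$. Reversal exchanges $a$ with $b$ and $c$ with $d$, and it exchanges these two possibilities. So we may assume that $i<a$, and also that $a$ is odd and $b$ is even. By (\ref{eq only}), $c=i$ is the only even index before $a$.

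Now $\lambda_c=\lambda_b=1$. By (B), $\lambda_j=-1$ for every odd $j$ between $c$ and $b$. In particular $\lambda_a=-1$, so $d\ne a$. Together with (\ref{eq only}) this also shows that
\begin{equation}\label{eq after}
\text{every odd index after $c$ is equal to $a$ or $d$.}
\end{equation}
If $d$ were even, $(c,a)$ would be the only even-odd pair. So $d$ is odd. The indices $a,b,c,d$ are distinct, and $\lambda_a=\lambda_d=-1$.

Since $N\ge5$, there is a fifth index $t$, and $\lambda_t=0$. If $t$ is odd, then $t<c$ by (\ref{eq after}), and we put $Y=E_{tc}$. If $t$ is even, then $t>b$ by (\ref{eq only}). Property (B) excludes $a<t<d$, so $t>d$, and we put $Y=E_{dt}$. In both cases $Y$ is strictly upper triangular and $[Y,E_{ab}]=0$. The vector $Yv$ lies in $\pg$ and has weight
$$
\ep_b+\ep_t-\ep_a-\ep_d\qquad\text{or}\qquad\ep_b+\ep_c-\ep_a-\ep_t,
$$
respectively. Neither is a weight of $\pg$, so $Yv=0$. Consequently
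$$
[Y,E_{cd}]=YE_{ab}v=\pm E_{ab}Yv=0.
$$
But $[Y,E_{cd}]$ equals $E_{td}$ or $\pm E_{ct}$. This contradiction completes the proof. $\Box$

\medskip

Recall the numbers $\nu_\pm$ from (\ref{eq nu}).

\medskip

\thm\label{thm main case} {\sl Let $r\ge1$. Suppose that either $mn=0$, or
$$
m+n\ge5,\qquad\nu_+\ge2,\qquad\nu_-\ge2.
$$
Then $\mu$ induces an isomorphism $\mathfrak{pgl}_{m|n}(\mathbb C)\simeq\mathfrak v(\mathbf F^{m|n}_{k|l})$.}

\medskip

\noindent{\it Proof.} We first choose a numbering that is admissible and good. For $mn=0$ any admissible one will do. Otherwise $mn\ge m+n-1\ge4$. Let $P$ be the number of even-odd pairs, so that there are $mn-P$ odd-even pairs. If in each level the odd vectors come first, then $P=mn-\nu_-$. If in each level the even vectors come first, then $P=\nu_+$. We can pass from one numbering to the other by transposing neighbours within levels, and each step changes $P$ by at most $1$. So some admissible numbering has $P=\max(2,\,mn-\nu_-)$. Then $2\le P\le mn-2$, and this numbering is good.

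Next we check that the map $\pg\to\mathfrak v(\mathcal M)$ is injective. Its kernel is a submodule, so if it is non-zero it contains a highest vector of $\pg$. The weight of this vector is not $0$, because a diagonal matrix commuting with all $E_{i,i+1}$ is scalar. By Lemma \ref{lem root} the vector is a multiple of $E_{1N}$. But $h(1)<h(N)$, so $\mu(E_{1N})\ne0$ by (\ref{eq transitive}).

Thus $\pg$ is a submodule of $\mathfrak v(\mathcal M)$. By Lemma \ref{lem geometry} and Proposition \ref{prop algebra} the two coincide. $\Box$

\medskip

\noindent{\bf Remark.} Theorem \ref{thm main case} includes types that conditions (\ref{c1})--(\ref{c4}) exclude. An example is the supermanifold of complete flags of type $(2,2,1,1|2,1,1,0)$ in $\mathbb C^{3|2}$, for which $\nu_+=\nu_-=3$. On the other hand, neither the bound on $m+n$ nor the bound on $\nu_\pm$ can be omitted. The super-Grassmannian $\mathbf F^{2|2}_{1|1}$ has $\nu_\pm=3$, and $\mathbf F^{1|n}_{1|1}$ with $n\ge4$ has $\nu_+=1$. Both carry vector fields outside the image of $\mu$, see \cite[Section 3.1]{V}.

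\subsection{The exceptional case: a product with a superpoint}\label{sec product}

\thm\label{thm product} {\sl Let $r>1$ and $k|l=(0,\ldots,0|n,l_2,\ldots,l_r)$. Then
$$
\mathfrak v(\mathbf F^{m|n}_{k|l})\simeq W_{mn}\ltimes\big(\Lambda\otimes\mathfrak{pgl}_n(\mathbb C)\big).
$$
For $k|l=(m,k_2,\ldots,k_r|0,\ldots,0)$ the same holds with $\mathfrak{pgl}_m(\mathbb C)$ in place of $\mathfrak{pgl}_n(\mathbb C)$.}

\medskip

\noindent{\it Proof.} Consider the first type. In every chart, $Z_1$ consists of the identity matrix of size $n$ and of $mn$ odd coordinates $\xi_1,\ldots,\xi_{mn}$. So $C_1=1$ in all transition functions. The coordinates $\xi_\alpha$ are therefore global, and $Z_2,\ldots,Z_r$ transform as the coordinates of the ordinary manifold $F$ of flags of type $(l_2,\ldots,l_r)$ in $\mathbb C^n$. Hence $\mathcal O_{\mathcal M}=\Lambda\otimes\mathcal O_F$. Its sheaf of derivations is
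$$
(W_{mn}\otimes\mathcal O_F)\oplus(\Lambda\otimes\mathcal T_F),
$$
where $\mathcal T_F$ is the tangent sheaf of $F$. Holomorphic functions on $F$ are constant, and $\mathfrak v(F)\simeq\mathfrak{pgl}_n(\mathbb C)$ by the purely even case of Theorem \ref{thm main case}. So the global sections are $W_{mn}\oplus(\Lambda\otimes\mathfrak{pgl}_n(\mathbb C))$. The second summand is an ideal, on which $W_{mn}$ acts through the factor $\Lambda$. For the second type, exchange the two parities. $\Box$

\subsection{Main result}

\noindent{\it Proof of the theorem stated in the Introduction.} The two types excluded in (\ref{c4}) are covered by Theorem \ref{thm product}. It remains to check that (\ref{c1})--(\ref{c4}) imply the hypothesis of Theorem \ref{thm main case}. We may assume that $mn\ne0$. We claim that
\begin{equation}\label{eq sigma}
\sum_{s=1}^{r+1}m_sn_s\ge2.
\end{equation}
Let $s\ge0$ be the largest index with $k_sl_s\ne0$.

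Suppose that $s<r$. The conditions are symmetric in $k$ and $l$, so we may assume that $k_{s+1}=0$. Then $m_{s+1}=k_s\ge1$. The equality $n_{s+1}=0$ would mean $(k_{s+1},l_{s+1})=(0,l_s)$. This is excluded by (\ref{c1}) if $s\ge1$ and by (\ref{c4}) if $s=0$. The equalities $m_{s+1}=n_{s+1}=1$ are excluded by (\ref{c2}). Hence $m_{s+1}n_{s+1}\ge2$.

Suppose that $s=r$. Then $m_{r+1}n_{r+1}=k_rl_r\ge1$. If this product equals $1$, then (\ref{c2}) and (\ref{c3}) for $i=r$ give $k_{r-1}\ge2$ and $l_{r-1}\ge2$, so that $m_rn_r\ge1$. This proves (\ref{eq sigma}).

Both $\nu_+$ and $\nu_-$ are at least the sum in (\ref{eq sigma}). Moreover, (\ref{eq sigma}) shows that one level has at least three elements, or two levels have at least two elements each. There are $r+1\ge3$ non-empty levels, so $m+n\ge5$. Theorem \ref{thm main case} now gives $\mathfrak v(\mathbf F^{m|n}_{k|l})\simeq\mathfrak{pgl}_{m|n}(\mathbb C)$. $\Box$

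\end{document}
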